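\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\allowdisplaybreaks

\begin{document}
\title{Sub-Gaussian upper bounds with the optimal polynomial factor for Trudinger's equation on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Trudinger's equation $\partial_tu=\Delta_p(u^{1/(p-1)})$, $p>1$, on complete Riemannian manifolds with a relative Faber--Krahn inequality or a uniform Sobolev inequality. We prove a sub-Gaussian upper bound for weak subsolutions in which both the constant in the exponent and the polynomial factor are best possible. For $p=2$ it reduces to Sikora's heat kernel estimate. The main step is a Davies--Gaffney type inequality with additional polynomial decay, valid on every complete manifold.
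\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is \emph{Trudinger's equation} \cite{Tru}
\begin{equation}\label{eq}
\partial_tu=\Delta_p\big(u^{\frac1{p-1}}\big),
\end{equation}
where $p>1$, $u\ge0$ and $\Delta_pv=\Div(|\nabla v|^{p-2}\nabla v)$. For $p=2$ it is the heat equation. Write $p'=\frac p{p-1}$. In $\mathbb R^n$, equation \eqref{eq} has the \emph{Barenblatt solution} \cite{Bar}
\begin{equation}\label{baren}
t^{-n/p}\exp\Big(-\zeta\Big(\frac{|x|}{t^{1/p}}\Big)^{p'}\Big),\qquad \zeta=(p-1)^2p^{-p'}.
\end{equation}
We ask how much of this precise decay survives on a manifold.

Let $M$ be a connected, geodesically complete Riemannian manifold with measure $\mu$, distance $d$ and balls $B(x,r)$, and put $V(x,r)=\mu(B(x,r))$. The \emph{relative Faber--Krahn inequality} requires constants $c_0,\nu>0$ such that
\begin{equation}\label{FK}
\int_B|\nabla w|^p\ge\frac{c_0}{r^p}\Big(\frac{\mu(B)}{\mu(\{w>0\})}\Big)^{\nu}\int_Bw^p
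\end{equation}
for every ball $B=B(x,r)$ and every non-zero $0\le w\in W^{1,p}_0(B)$. It holds on non-compact manifolds of non-negative Ricci curvature. It implies the \emph{doubling condition}
\begin{equation}\label{VD}
V(x,R)\le C(R/r)^NV(x,r),\qquad x\in M,\ 0<r\le R,
\end{equation}
with $N=p/\nu$ (see \cite{Gri} and \cite[Proposition 3.1]{SurFK}). Below, $N$ may be any exponent for which \eqref{VD} is true.

Let $u$ be a bounded non-negative weak subsolution of \eqref{eq} in $M\times[0,\infty)$ with $0\not\equiv u_0=u(\cdot,0)\in L^1(M)$, and let $A=\supp u_0$. For $x\in M$ and $t>0$ set
\begin{equation}\label{Dl}
D=\Big(\frac{d(x,A)}{t^{1/p}}\Big)^{p'},\qquad \ell=\Big(\frac t{1+D}\Big)^{1/p}.
\end{equation}
S\"urig \cite[Theorem 1.1]{Sur} proved that \eqref{FK} implies
\begin{equation}\label{old}
\|u(\cdot,t)\|_{L^\infty(B(x,\frac12t^{1/p}))}\le\frac{C\|u_0\|_{L^1(M)}}{V(x,t^{1/p})}\,e^{-cD}
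\end{equation}
for some $c>0$. He later showed that \eqref{FK} is equivalent to \eqref{VD} and \eqref{old} together \cite{SurFK}. Long time bounds are treated in \cite{SurLong,SurFK}, the Harnack inequality in \cite{EK}, and the equation $\partial_tu=\Delta_pu^q$ with $q(p-1)<1$ in \cite{GSS}. The constant $c$ in \cite{Sur,SurFK} is not specified, so \eqref{old} may exceed \eqref{baren} by a factor that is exponentially large in $D$.

Our first main result determines both the exponential and the polynomial factor (cf.\ \textbf{Theorem \ref{thmFK}}).

\begin{theorem}\label{main1}
Let $p>1$ and let $M$ satisfy \eqref{FK}. Then, for all $x\in M$ and $t>0$,
\begin{equation}\label{new}
\|u(\cdot,t)\|_{L^\infty(B(x,\ell))}\le\frac{C\,e^{-\zeta D}}{(1+D)^{1/p}}\int_M\frac{u_0(y)\,d\mu(y)}{V(x,\ell)^{1/p}\,V(y,\ell)^{1/p'}},
\end{equation}
where $\zeta$ is as in \eqref{baren} and $C=C(p,c_0,\nu)$. In particular,
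\begin{equation}\label{newN}
\|u(\cdot,t)\|_{L^\infty(B(x,\ell))}\le C(1+D)^{\frac{N-1}p}e^{-\zeta D}\int_M\frac{u_0(y)\,d\mu(y)}{V(x,t^{1/p})^{1/p}\,V(y,t^{1/p})^{1/p'}},
\end{equation}
where $C$ depends also on the constants in \eqref{VD}. Moreover, \eqref{old} holds for every $c<\zeta$.
\end{theorem}

The second main result improves \cite[Theorem 1.2]{Sur} in the same way. It assumes the \emph{uniform Sobolev inequality}: for some $N>p$ and $S>0$,
\begin{equation}\label{Sob}
\Big(\int_M|w|^{\frac{pN}{N-p}}\Big)^{\frac{N-p}N}\le S\int_M|\nabla w|^p
\end{equation}
for all compactly supported $w\in W^{1,p}(M)$. Cartan--Hadamard manifolds of dimension $N>p$ are examples \cite{HS}.

\begin{theorem}\label{main2}
Let $M$ satisfy \eqref{Sob}. Then, for all $x\in M$ and $t>0$,
\begin{equation}\label{newS}
\|u(\cdot,t)\|_{L^\infty(B(x,\ell))}\le\frac{C\|u_0\|_{L^1(M)}}{t^{N/p}}(1+D)^{\frac{N-1}p}e^{-\zeta D},
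\end{equation}
where $C=C(p,N,S)$.
\end{theorem}

The third result says that these bounds are attained up to a constant factor.

\begin{theorem}\label{main3}
Let $p>1$ and $n\ge2$. There are $c>0$ and a Riemannian metric on $M=\mathbb R^n$, Euclidean outside a ball, with the following property. For every small $t>0$ there exist a bounded non-negative solution $u$ of \eqref{eq} with compact $A\neq\emptyset$, and a point $x$ with $d(x,A)\ge1$, such that
\begin{equation}\label{lower}
\|u(\cdot,t)\|_{L^\infty(B(x,\ell))}\ge\frac{c\|u_0\|_{L^1(M)}}{t^{n/p}}(1+D)^{\frac{n-1}p}e^{-\zeta D}.
\end{equation}
\end{theorem}

This manifold is bi-Lipschitz to Euclidean space. Hence it satisfies \eqref{FK} and $V(x,r)\simeq r^n$, and also \eqref{Sob} with $N=n$ if $n>p$. Since $D\to\infty$ as $t\to0$, neither $\zeta$ nor the powers of $1+D$ in \eqref{new}, \eqref{newN} and \eqref{newS} can be improved when $N=n$, and \eqref{old} fails for $c=\zeta$. Assuming non-negative curvature does not improve \eqref{new} either (Remark \ref{remcurv}).

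For $p=2$, estimate \eqref{new} is Sikora's bound for the heat kernel \cite{Sik1,Sik2}. Its sharpness is seen from Molchanov's asymptotics at antipodal points of a sphere \cite{Mol}. Sikora's proof uses the finite propagation speed of the wave equation, and the proof of Coulhon and Sikora \cite{CS} uses complex time. Neither tool is available for $p\ne2$. We replace them by a real-variable argument, which gives in particular the following Davies--Gaffney type inequality (cf.\ Lemma \ref{DG}).

\begin{lemma}\label{DGintro}
On every complete manifold, for all $r,t>0$,
\[
\|u(\cdot,t)\|_{L^p(\{d(\cdot,A)\ge r\})}\le\frac{C_p\,e^{-\zeta D_r}}{(1+D_r)^{1/p}}\|u_0\|_{L^p(M)},\qquad D_r=\Big(\frac r{t^{1/p}}\Big)^{p'}.
\]
\end{lemma}

The difficulty lies in the factor $(1+D_r)^{-1/p}$. Exponential weights, in the tradition of Aronson \cite{Aro} and Davies \cite{Dav}, give the constant $\zeta$ when applied to the $p$-th power of $u$, but they do not give this factor. On the real line the factor comes from an uncertainty principle, that is, from one more integration by parts. On a manifold that integration by parts produces the Laplacian of the distance function, about which we know nothing. We get around this by subtracting from the test function its time average at each point of $M$. The equation itself then controls the subtracted term.

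The paper is organized as follows. Section \ref{secweak} defines subsolutions and proves a Caccioppoli type inequality with exact constants. Section \ref{secint} contains the averaging argument (Lemma \ref{IMP}) and the proof of Lemma \ref{DGintro}. In Section \ref{secmv} we prove weighted mean value inequalities at a single scale. In Section \ref{secup} we combine the two ingredients, as in \cite{Sur}, but at the scale $\ell$ instead of $t^{1/p}$. The Appendix contains the proof of Theorem \ref{main3} and an elementary lemma.

The letters $c,C$ stand for positive constants that may change from line to line, and $f\simeq g$ means $cg\le f\le Cg$. Throughout,
\[
\alpha=p(p-1),\qquad a(X)=|X|^{p-2}X,\qquad a(0)=0.
\]

\section{Weak subsolutions}\label{secweak}

\subsection{Definition and basic properties}

Unless indicated otherwise, integrals are taken with respect to $d\mu$ or $d\mu\,dt$. We write $u(t)=u(\cdot,t)$, $v=u^{1/(p-1)}$ and $Q=M\times[t_1,t_2]$, where $0\le t_1<t_2<\infty$.

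\begin{definition}
A bounded function $u\ge0$ is a \emph{subsolution} of \eqref{eq} if
\[
u\in C([0,\infty);L^1_{loc}(M)),\qquad v\in L^p_{loc}([0,\infty);W^{1,p}(M)),
\]
and
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_M-u\,\partial_t\psi+a(\nabla v)\cdot\nabla\psi\le0
\end{equation}
for all $\psi\ge0$ with compact support in $M\times(0,\infty)$ such that $\psi,\partial_t\psi\in L^\infty$ and $\nabla\psi\in L^p$. It is a \emph{solution} if equality holds in \eqref{weak}.
\end{definition}

This includes the bounded non-negative subsolutions and solutions on $M$ of \cite{Sur,SurEx,SurFK}. We always assume that $u_0\in L^1(M)$.

Equation \eqref{eq} is preserved if lengths are multiplied by a constant $R$ and time by $R^p$. We call this \emph{rescaling}. It does not change $D$.

The following chain rule goes back to Alt and Luckhaus \cite{AL}.

\begin{lemma}\label{chain}
Let $u$ be a subsolution, let $g\in C^1[0,\infty)$ be non-negative and non-decreasing, and set $G(s)=\int_0^sg(\tau^{1/(p-1)})\,d\tau$. For every Lipschitz function $\eta\ge0$ on $Q$ with compact support,
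\begin{equation}\label{chaineq}
\Big[\int_MG(u)\eta\Big]_{t_1}^{t_2}+\int_Qa(\nabla v)\cdot\nabla(g(v)\eta)\le\int_QG(u)\,\partial_t\eta.
\end{equation}
If $u$ is a solution, then $g$ need not be non-negative.
\end{lemma}

\begin{proof}
Suppose first that $\eta$ vanishes near $t=t_1$ and $t=t_2$, and extend it by zero. Test \eqref{weak} with $\psi_h(t)=\frac1h\int_t^{t+h}g(v)\eta\,d\tau$, where $h>0$ is small. Since $G$ is convex,
\[
-\int_Qu\,\partial_t\psi_h=\int_Q\frac{u(t)-u(t-h)}h\,G'(u(t))\eta(t)\ge\int_Q\frac{G(u(t))-G(u(t-h))}h\,\eta(t).
\]
As $h\to0$, the right side tends to $-\int_QG(u)\partial_t\eta$, and $\nabla\psi_h\to\nabla(g(v)\eta)$ in $L^p$. This gives \eqref{chaineq}. For general $\eta$, multiply by piecewise linear cut-off functions of $t$ and use the continuity of $u$ in $L^1_{loc}$. For a solution the sign of $\psi_h$ plays no role.
\end{proof}

By completeness there are compactly supported Lipschitz functions $0\le\chi_k\uparrow1$ on $M$ with $|\nabla\chi_k|\le1/k$. Take $g(s)=s/(s+\eps)$ and $\eta=\chi_k$ in \eqref{chaineq}. The gradient term is at least $-(\eps k)^{-1}\int_Qv|\nabla v|^{p-1}$. Letting $k\to\infty$ and then $\eps\to0$, we get
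\begin{equation}\label{mass}
\|u(t)\|_{L^1(M)}\le\|u_0\|_{L^1(M)}.
\end{equation}
In particular, $u\in L^\lambda(Q)$ for all $\lambda\ge1$, and any time may serve as the initial time.

\subsection{Caccioppoli type inequality}

Set $X=-\nabla v/v$ where $v>0$, and $X=0$ elsewhere. Since $\nabla v=0$ almost everywhere on $\{v=0\}$, we have $\nabla v=-vX$.

\begin{lemma}\label{Cacc}
Let $u$ be a subsolution and $\lambda>1$. Then $u^\lambda|X|^p\in L^1(Q)$ and $\nabla u^{\lambda/p}=-\frac\lambda{p'}u^{\lambda/p}X$. For every bounded Lipschitz function $\eta\ge0$ on $Q$,
\begin{equation}\label{energy}
\Big[\int_Mu^\lambda\eta\Big]_{t_1}^{t_2}\le\int_Qu^\lambda\Big(\partial_t\eta+\lambda\,a(X)\cdot\nabla\eta-\lambda(\lambda-1)(p-1)|X|^p\eta\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let first $\eta$ have compact support. Put $\gamma=(\lambda-1)(p-1)$ and apply Lemma \ref{chain} with $g(s)=\lambda(s+\eps)^\gamma$. The integrand of the gradient term is
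\[
\lambda\gamma(v+\eps)^{\gamma-1}|\nabla v|^p\eta+\lambda(v+\eps)^\gamma a(\nabla v)\cdot\nabla\eta.
\]
Let $\eps\to0$, using Fatou's lemma for the first summand and dominated convergence for all other terms. Since $G(s)\to s^\lambda$ and $v^{\gamma+p-1}=u^\lambda$, we obtain \eqref{energy} and the local integrability of $u^\lambda|X|^p$.

Now take $\eta=\chi_k^p$. Young's inequality gives
\[
\int_Qu^\lambda|X|^p\chi_k^p\le C\int_Mu^\lambda(t_1)+Ck^{-p}\int_Qu^\lambda,
\]
so $u^\lambda|X|^p\in L^1(Q)$. For general $\eta$, apply \eqref{energy} to $\eta\chi_k$ and let $k\to\infty$.

Finally, $u^{\lambda/p}=v^{\lambda/p'}$. If $\lambda\ge p'$, the formula for the gradient is the usual chain rule. If $\lambda<p'$, it follows by dominated convergence from $|\nabla(v+\eps)^{\lambda/p'}|\le u^{\lambda/p}|X|$.
\end{proof}

\section{Integral estimates for subsolutions}\label{secint}

In this section $M$ is any complete manifold, $u$ is a subsolution, and all constants depend only on $p$.

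\subsection{Integral maximum principle}

On the real line, $e^{-(p-1)(x-t)}$ solves \eqref{eq} and touches the exponential factor of \eqref{baren} along the ray $x=pt$. We compare $u$ with this wave, replacing $x$ by a $1$-Lipschitz function $\rho$ and working in the moving variable $z=\rho-pt$. The new feature of the next lemma is the function $\beta$, which gives a gain where $\beta_z+\frac12\beta^2<0$.

\begin{lemma}\label{IMP}
There is $\eps_0=\eps_0(p)\in(0,\frac12]$ with the following property. Let $0<\eps\le\eps_0$, and let $\theta(z,t)$, $\beta(z,t)$ be smooth functions on $\mathbb R\times[t_1,t_2]$ such that
\begin{equation}\label{cond}
|\theta_z|\le\eps,\quad|\beta|\le\eps,\quad|\beta_z|\le\eps^2,\quad\theta_t+\tfrac12\theta_z^2+\beta_z+\tfrac12\beta^2\le\eps^3.
\end{equation}
Let $\rho$ be a bounded $1$-Lipschitz function on $M$ and set
\[
J(t)=\int_Mu^p(t)\exp\big(\alpha(\rho-t)+\theta(\rho-pt,t)\big).
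\]
Then $J(t_2)\le\exp\big(C\eps+C\eps^3(t_2-t_1)\big)J(t_1)$.
\end{lemma}

\begin{proof}
We evaluate $\theta$, $\beta$ and their derivatives at $(\rho(x)-pt,t)$. Put $\mathbf e=\nabla\rho$, so that $|\mathbf e|\le1$ and $\mathbf e$ does not depend on $t$. Write $a=a(X)$, and let
\[
E=\alpha\big(1+(p-1)|X|^p-p\,a\cdot\mathbf e\big)\ge0
\]
and $Y$ be the quantities from Lemma \ref{algebra}. Set
\[
\Theta=\eps^3-\tfrac12\theta_z^2-\beta_z-\tfrac12\beta^2,
\]
so that $\theta_t\le\Theta$ and $|\Theta|\le3\eps^2$.

\emph{Step 1: the weighted inequality.} The function $\xi=\alpha(\rho-t)+\theta$ is bounded and Lipschitz on $Q$. Let $m=u^pe^\xi$. By Lemma \ref{Cacc} with $\lambda=p$ and the boundedness of $u$, we have $m(1+|X|^p)\in L^1(Q)$, $ma\in L^{p'}(Q)$, $m\in L^p([t_1,t_2];W^{1,p}(M))$ and
\[
\nabla m=mU,\qquad U=\alpha(\mathbf e-X)+\theta_z\mathbf e.
\]
Let $\eta=\eta(x)\ge0$ be bounded and Lipschitz, and apply \eqref{energy} with $\lambda=p$ to $e^\xi\eta$. Since $\partial_t\xi\le-\alpha+\Theta-p\theta_z$ and $\nabla\xi=(\alpha+\theta_z)\mathbf e$, we get
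\begin{equation}\label{meq}
\Big[\int_Mm\eta\Big]_{t_1}^{t_2}\le\int_Qm\,(p\,a\cdot\nabla\eta+R\eta),\qquad R=-E+\Theta+p\theta_z(a\cdot\mathbf e-1).
\end{equation}
This remains true for $\eta=1+h/p$ with $h\in W^{1,p}(M)$ and $|h|\le\eps$. Indeed, $h$ is the limit, in $W^{1,p}$ and almost everywhere, of Lipschitz functions with the same bound.

\emph{Step 2: averaging in time.} Let $\overline m(x)=\int_{t_1}^{t_2}m(x,t)\,dt$. Where $\overline m>0$, define
\[
\av F(x)=\frac1{\overline m(x)}\int_{t_1}^{t_2}F(x,t)\,m(x,t)\,dt.
\]
For $\delta>0$, the function $h_\delta=(\overline m+\delta)^{-1}\int_{t_1}^{t_2}\beta m\,dt$ belongs to $W^{1,p}(M)$ and $|h_\delta|\le\eps$. On $\{\overline m>0\}$,
\[
\nabla h_\delta=\frac{\overline m}{\overline m+\delta}\av{\beta_z\mathbf e+(\beta-h_\delta)U}.
\]
As $\delta\to0$, we have on this set $h_\delta\to\av\beta$ and
\[
\nabla h_\delta\to Z:=\av{\beta_z\mathbf e+\gamma U},\qquad\gamma:=\beta-\av\beta,\qquad|\gamma|\le2\eps.
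\]
Moreover, $|\av a\cdot\nabla h_\delta|\le C\av{|X|^{p-1}}\av{1+|X|}\le C\av{1+|X|^p}$, which is integrable against $\overline m$. Thus \eqref{meq} with $\eta=1+h_\delta/p$ gives, by dominated convergence,
\begin{equation}\label{JF}
(1-\eps)J(t_2)-(1+\eps)J(t_1)\le\int_{\{\overline m>0\}}\overline m\,\mathcal F,
\end{equation}
where
\[
\mathcal F=\av a\cdot Z+\Big(1+\frac{\av\beta}p\Big)\av R.
\]

\emph{Step 3: a pointwise bound.} We claim that $\mathcal F\le C\eps^3$. Fix $x$ and write $O_*$ for any quantity bounded in absolute value by $C(\eps\av E+\eps^3)$.

By Lemma \ref{algebra}(i),(ii), we have $R=-E+\Theta+\theta_zY+O(\eps E)$ and $|\theta_zY|\le\frac12\eps^2+E$. Hence $|R|\le C(E+\eps^2)$ and
\[
\Big(1+\frac{\av\beta}p\Big)\av R=\av{-E+\Theta+\theta_zY}+O_*.
\]
By Lemma \ref{algebra}(ii), $U\cdot\mathbf e=\theta_z-Y+O(E)$ and $|\mathbf e|^2=1+O(E)$, so
\[
\mathbf e\cdot Z=\av{\beta_z+\gamma(\theta_z-Y)}+O_*.
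\]
The remaining term satisfies
\[
|\av{a-\mathbf e}\cdot Z|\le3\eps^2\av{|a-\mathbf e|}+2\alpha\eps\av{|a-\mathbf e|}\av{|X-\mathbf e|}=O_*.
\]
For the first summand we used Lemma \ref{algebra}(ii) and $\eps^2\sqrt E\le\eps E+\eps^3$. For the second we applied Lemma \ref{algebra}(iii) to $X(x,t)$ and $X(x,t')$, and averaged in both $t$ and $t'$. Adding up,
\[
\mathcal F\le\av{-(1-C_1\eps)E+(\theta_z-\gamma)Y+\gamma\theta_z+\Theta+\beta_z}+C\eps^3
\]
with $C_1=C_1(p)$. Choose $\eps_0$ so that $C_1\eps_0\le\frac12$. Since $E\ge\frac12Y^2$,
\[
-(1-C_1\eps)E+(\theta_z-\gamma)Y\le\frac{(\theta_z-\gamma)^2}{2(1-C_1\eps)}\le\tfrac12(\theta_z-\gamma)^2+C\eps^3.
\]
By the definition of $\Theta$, it follows that
\[
\mathcal F\le\tfrac12\av{\gamma^2-\beta^2}+C\eps^3=-\tfrac12\av\beta^2+C\eps^3\le C\eps^3.
\]

The argument applies with any $t\in(t_1,t_2]$ in place of $t_2$. Therefore \eqref{JF} yields
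\[
(1-\eps)J(t)\le(1+\eps)J(t_1)+C\eps^3\int_{t_1}^tJ(\tau)\,d\tau,
\]
and Gronwall's lemma completes the proof.
\end{proof}

\subsection{Davies--Gaffney type inequality}

The pair $\theta=\frac12\log t+\frac{z^2}{4t}$, $\beta=-\frac z{2t}$ makes the last expression in \eqref{cond} vanish. We truncate it so that the errors in Lemma \ref{IMP} become summable over dyadic time intervals.

\begin{lemma}\label{DG}
For every $1$-Lipschitz function $\rho$ on $M$ and every $T\ge0$,
\begin{equation}\label{DGeq}
\int_Mu^p(T)\,e^{\alpha(\rho-T)-\frac\alpha2|\rho-pT|}\le\frac C{1+T}\int_Mu_0^p\,e^{\alpha\rho+\frac\alpha2|\rho|}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $T>0$ and that $\rho$ is bounded. Indeed, if $\rho$ is truncated at the levels $\pm k$, the weight on the right stays below $1+e^{\alpha\rho+\frac\alpha2|\rho|}$. So we can let $k\to\infty$, using Fatou's lemma on the left and dominated convergence on the right.

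Let $s_0=\min(\eps_0,\alpha/2)^{-5/2}>1$. For $s\ge s_0$ and $z\in\mathbb R$ put $y=z/(2s^{3/5})$, $\delta=s^{-1/5}$ and
\[
H(z,s)=\tfrac12\log s+2s^{1/5}\log\cosh y,\qquad\beta=-(1-\delta)\delta^2\tanh y.
\]
Then $H_z=\delta^2\tanh y$, $\beta_z=-\frac12(1-\delta)\delta^5(1-\tanh^2y)$ and
\[
H_s=\tfrac12\delta^5-\delta^4\big(\tfrac65y\tanh y-\tfrac25\log\cosh y\big)\le\tfrac12\delta^5-\delta^4\tanh^2y.
\]
For the last inequality, note that the bracket is even in $y$ and vanishes at $0$, and that for $y\ge0$ its derivative is
\[
\tfrac45\tanh y+\tfrac65y\cosh^{-2}y\ge2\tanh y\,\cosh^{-2}y=(\tanh^2y)'.
\]
Adding the terms, we find
\begin{equation}\label{Hineq}
H_s+\tfrac12H_z^2+\beta_z+\tfrac12\beta^2\le\tfrac12\delta^6-\tfrac12\delta^5\tanh^2y\le s^{-6/5}.
\end{equation}

For $t\in[0,T/2]$ take $s=s_0+t$ and $\theta=H(z,s)$. For $t\in[T/2,T]$ take $s=s_0+T-t$ and $\theta=-H(z,s)$. In both cases $\theta_t=H_s$ and $\theta_z^2=H_z^2$. Denote the corresponding integrals from Lemma \ref{IMP} by $J_+$ and $J_-$.

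Split each half of $[0,T]$ into the intervals where $2^js_0\le s\le2^{j+1}s_0$, $j\ge0$. By \eqref{Hineq}, on such an interval \eqref{cond} holds with $\eps=(2^js_0)^{-2/5}$. The interval has length at most $2^js_0$, so the factor in Lemma \ref{IMP} is at most $\exp(C2^{-j/5})$. The product of these factors converges, whence
\[
J_+(T/2)\le CJ_+(0),\qquad J_-(T)\le CJ_-(T/2).
\]
Since $H\ge\frac12\log s$, we also have $J_-(T/2)\le(s_0+T/2)^{-1}J_+(T/2)$. Thus $J_-(T)\le C(1+T)^{-1}J_+(0)$. This implies \eqref{DGeq}, because $H(z,s_0)\le\frac12\log s_0+\frac\alpha2|z|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{DGintro}]
After rescaling we may assume that $r=pt$. Then $D_r=p^{p'}t$ and $\alpha(r-t)=p\zeta D_r$. Apply \eqref{DGeq} with $T=t$ and $\rho=\min(d(\cdot,A),r)$. This function equals $0$ on $A$ and $pT$ on $\{d(\cdot,A)\ge r\}$, and the claim follows.
\end{proof}

\section{Weighted mean value inequalities}\label{secmv}

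\subsection{Sobolev and Faber--Krahn inequalities}

The geometry of $M$ will be used at one scale only. For $p=2$, weighted inequalities of the following kind were studied in \cite{BCS}.

\begin{definition}\label{defW}
Let $\ell>0$, $\kappa>1$ and $K\ge1$. A positive function $W$ on $M$ is a \emph{Sobolev weight at scale $\ell$} if $\log W$ is $(K/\ell)$-Lipschitz and the measure $d\widetilde\mu=d\mu/W$ satisfies
\begin{equation}\label{SW}
\Big(\int_Mw^{p\kappa}\,d\widetilde\mu\Big)^{1/\kappa}\le K\int_M\big(\ell^p|\nabla w|^p+w^p\big)\,d\widetilde\mu
\end{equation}
for all bounded, compactly supported $0\le w\in W^{1,p}(M)$.
\end{definition}

By means of the functions $\chi_k$, inequality \eqref{SW} extends to all bounded $0\le w\in W^{1,p}_{loc}(M)$.

\begin{lemma}\label{weights}
If $M$ satisfies \eqref{Sob}, then the constant $W=\ell^N$ is a Sobolev weight at scale $\ell$. If $M$ satisfies \eqref{FK}, then there is a Sobolev weight $W\simeq V(\cdot,\ell)$ at scale $\ell$. In both cases all constants are independent of $\ell$.
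\end{lemma}

\begin{proof}
The first claim is immediate, with $\kappa=N/(N-p)$.

Assume \eqref{FK}. Decreasing $\nu$, we may suppose that $\nu<1$, and we set $\kappa=1/(1-\nu)$. We first recall the truncation argument of \cite{BCLS}. Let $B$ be a ball of radius $3\ell$ and let $0\le w\in W_0^{1,p}(B)$ be bounded. For $j\in\mathbb Z$ put
\[
w_j=\min((w-2^j)_+,2^j),\qquad\mu_j=\mu(\{w>2^j\}),\qquad\Sigma=\sum_j2^{jp\kappa}\mu_j<\infty.
\]
Applying \eqref{FK} to $w_j$ and using $1+\kappa\nu=\kappa$, we get
\[
2^{jp\kappa}\mu_{j+1}\le C\ell^p\mu(B)^{-\nu}\,\Sigma^\nu\int_B|\nabla w_j|^p.
\]
Summing over $j$ and using $\int_Bw^{p\kappa}\le C\Sigma$ gives
\begin{equation}\label{locSob}
\Big(\frac1{\mu(B)}\int_Bw^{p\kappa}\Big)^{1/\kappa}\le\frac{C\ell^p}{\mu(B)}\int_B|\nabla w|^p.
\end{equation}

Let $W(x)=\int_Me^{-d(x,y)/\ell}\,d\mu(y)$. Then $W\simeq V(\cdot,\ell)$ by \eqref{VD}, and $\log W$ is $(1/\ell)$-Lipschitz. Let $\{x_i\}$ be a maximal $\ell$-separated set, so that the balls $B(x_i,\ell)$ cover $M$. By \eqref{VD}, the balls $B_i=B(x_i,3\ell)$ have bounded overlap, and $W\simeq\mu(B_i)$ on $B_i$. Given $w$ as in Definition \ref{defW}, apply \eqref{locSob} in $B_i$ to $w\min(1,(2-d(x_i,\cdot)/\ell)_+)$. Summing over $i$ and using the subadditivity of $s\mapsto s^{1/\kappa}$, we obtain \eqref{SW}.
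\end{proof}

\subsection{Iterations}

The next lemma combines Moser's iteration \cite{Mos} with Davies' exponential weights \cite{Dav}. The exponents run from $1$ to $\infty$.

\begin{lemma}\label{smooth}
Let $W$ be a Sobolev weight at scale $1$, and let $\|\cdot\|_\lambda$ be the norm of $L^\lambda(M,\widetilde\mu)$. Let $u$ be a subsolution, let $\phi$ be a $K$-Lipschitz function on $M$, and set $f=ue^\phi$. Then
\[
\|f(1)\|_p\le C\|f(0)\|_1,\qquad\|f(1)\|_\infty\le C\|f(0)\|_p,
\]
where $C=C(p,\kappa,K)$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\phi$ is bounded above, so that $f$ is bounded. Let $\lambda=1+\delta>1$ and $\xi=\lambda\phi-\log W$. Then $|\nabla\xi|\le2K\lambda$, and by Young's inequality
\[
2K\lambda^2|X|^{p-1}\le\tfrac12(p-1)\lambda\delta|X|^p+\Lambda,\qquad\Lambda=C\lambda^{p+1}\delta^{1-p}.
\]
Use $\eta=\exp(\min(\xi,k)-\Lambda t)$ in \eqref{energy} and let $k\to\infty$. For $t\ge0$ and $\tau>0$ this gives
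\begin{equation}\label{growth}
\|f(t+\tau)\|_\lambda^\lambda+c\lambda\delta\int_t^{t+\tau}\!\!\int_Mf^\lambda|X|^p\,d\widetilde\mu\,ds\le e^{\Lambda\tau}\|f(t)\|_\lambda^\lambda.
\end{equation}

For $j\in\mathbb Z$ set
\[
\delta_j=(p-1)\kappa^j,\qquad\lambda_j=1+\delta_j,\qquad\tau_j=c\kappa^{-(p+2)|j|},
\]
where $c$ is chosen so that $\sum_j\tau_j=1$. Note that $\lambda_0=p$. The corresponding constants in \eqref{growth} satisfy $\Lambda_j\le C\kappa^{(p+1)|j|}$, so $(\Lambda_j+\Lambda_{j+1})\tau_j\le C\kappa^{-|j|}$. We claim that
\begin{equation}\label{step}
\|f(t+\tau_j)\|_{\lambda_{j+1}}\le\exp\big(C(1+|j|)\kappa^{-|j|}\big)\|f(t)\|_{\lambda_j}.
\end{equation}

Let $\lambda=\lambda_j$ and $w=f^{\lambda/p}$. By Lemma \ref{Cacc}, $|\nabla w|\le C\lambda w(1+|X|)$. Hence \eqref{SW} and \eqref{growth} provide a time $s\in(t,t+\tau_j)$ such that
\[
\|f(s)\|_{\kappa\lambda}^\lambda\le C\lambda^p\Big(1+\frac1{\lambda\delta_j\tau_j}\Big)\|f(t)\|_\lambda^\lambda\le C^{1+|j|}\|f(t)\|_\lambda^\lambda.
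\]
H\"older's inequality gives
\[
\|f(s)\|_{\lambda_{j+1}}\le\|f(s)\|_\lambda^{1-\vartheta}\|f(s)\|_{\kappa\lambda}^\vartheta,\qquad\vartheta=\frac{\delta_{j+1}}{\lambda_{j+1}},
\]
and $\vartheta/\lambda\le C\kappa^{-|j|}$. Now use \eqref{growth} with exponent $\lambda_j$ on $[t,s]$ and with exponent $\lambda_{j+1}$ on $[s,t+\tau_j]$. This proves \eqref{step}.

Let $i\le0\le k$. Apply \eqref{step} for $i\le j<0$, then \eqref{growth} with $\lambda=p$ for the time $1-\sum_{i\le j<k}\tau_j$, and then \eqref{step} for $0\le j<k$. We obtain $\|f(1)\|_{\lambda_k}\le C\|f(0)\|_{\lambda_i}$ with $C$ independent of $i$ and $k$. The first assertion follows with $k=0$ and $i\to-\infty$, and the second with $i=0$ and $k\to\infty$.
\end{proof}

\section{Sub-Gaussian upper bounds for subsolutions}\label{secup}

Both upper bounds of the Introduction come from the following lemma.

\begin{lemma}\label{mainlem}
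Let $u$ be a subsolution, $x\in M$ and $t>0$. Let $D,\ell$ be given by \eqref{Dl}, and put $h(y)=(d(x,y)-d(x,A))/\ell$. If $W$ is a Sobolev weight at scale $\ell$, then
\begin{equation}\label{mainest}
\|u(t)\|_{L^\infty(B(x,\ell))}\le\frac{C\,e^{-\zeta D}}{(1+D)^{1/p}}\int_A\frac{u_0(y)\,e^{-ch(y)}\,d\mu(y)}{W(x)^{1/p}\,W(y)^{1/p'}},
\end{equation}
where $c=c(p)$ and $C=C(p,\kappa,K)$.
\end{lemma}

\begin{proof}
Let $T=\max(2,p^{-p'}D)$, so that $T\simeq1+D$ and $(p-1)^2T\ge\zeta D$. The statement is invariant under rescaling, provided $W$ is multiplied by the same factor as $\mu$. So we may assume that $t=T$. Then $\ell\simeq1$, and after enlarging $K$ the function $W$ is a Sobolev weight at scale $1$. From $d(x,A)^p=TD^{p-1}$ we get $d(x,A)=pT$ if $T>2$, and $d(x,A)\le2p$ if $T=2$.

Set $\rho=d(x,A)-d(x,\cdot)$ and $T'=T-2$. Then $\rho=-\ell h\le0$ on $A$, and $|\rho-pT'|\le C$ on $B(x,\ell)$. Define
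\begin{align*}
p\phi_1&=\alpha\rho+\tfrac\alpha2|\rho|+\log W,\\
p\phi_2&=\alpha(\rho-T')-\tfrac\alpha2|\rho-pT'|+\log W.
\end{align*}
Enlarging $K$ again, we may assume that $\phi_1$ and $\phi_2$ are $K$-Lipschitz. Apply Lemma \ref{smooth} on $[T-1,T]$, Lemma \ref{DG} on $[1,T-1]$, and Lemma \ref{smooth} on $[0,1]$. In terms of the norms of $L^\lambda(M,\widetilde\mu)$, this gives
\[
\|u(T)e^{\phi_2}\|_\infty\le C\|u(T-1)e^{\phi_2}\|_p\le\frac C{T^{1/p}}\|u(1)e^{\phi_1}\|_p\le\frac C{T^{1/p}}\|u_0e^{\phi_1}\|_1.
\]
The last norm equals $\int_Au_0\,e^{(p-1)\rho/2}\,W^{-1/p'}\,d\mu$. On $B(x,\ell)$ we have
\[
\phi_2\ge(p-1)^2T+\tfrac1p\log W(x)-C\ge\zeta D+\tfrac1p\log W(x)-C,
\]
and \eqref{mainest} follows.
\end{proof}

\begin{theorem}\label{thmFK}
If $M$ satisfies \eqref{FK}, then \eqref{mainest} holds with $V(\cdot,\ell)$ in place of $W$, for all $x\in M$ and $t>0$. Consequently, all assertions of Theorem \ref{main1} are true.
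\end{theorem}

\begin{proof}
The first statement follows from Lemmas \ref{weights} and \ref{mainlem}. Since $h\ge0$ on $A$, it implies \eqref{new}. By \eqref{VD},
\begin{equation}\label{Vl}
V(\cdot,t^{1/p})\le C(1+D)^{N/p}V(\cdot,\ell),
\end{equation}
which gives \eqref{newN}.

It remains to prove \eqref{old} for a given $c\in(0,\zeta)$. Fix $c_1\in(c,\zeta)$. Both $d(x,A)$ and $t^{1/p}$ are at most $(1+D)\ell$. Hence, for $y\in A$,
\[
V(x,t^{1/p})\le V\big(y,d(x,y)+t^{1/p}\big)\le C(1+D)^N(1+h(y))^NV(y,\ell).
\]
Insert this and \eqref{Vl} into \eqref{mainest}. The exponentials absorb the powers of $1+h$ and $1+D$, and we obtain
\[
\|u(t)\|_{L^\infty(B(x,\ell))}\le\frac{C\|u_0\|_{L^1(M)}}{V(x,t^{1/p})}\,e^{-c_1D}.
\]
Apply this at every $x'\in B(x,\frac12t^{1/p})$, with the corresponding $D'$ and $\ell'$. We have $V(x',t^{1/p})\simeq V(x,t^{1/p})$ and $(D')^{1/p'}\ge D^{1/p'}-\frac12$, so $c_1D'\ge cD-C$. Countably many balls $B(x',\ell')$ cover $B(x,\frac12t^{1/p})$, and \eqref{old} follows.
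\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{weights}, we may take $W=\ell^N=t^{N/p}(1+D)^{-N/p}$ in \eqref{mainest}.
\end{proof}

\section{Appendix}

\subsection{A lower bound for solutions}

For tangent vectors $b,Z$ at the same point and $0\le\delta\le\frac12$, define
\[
L_\delta(b,Z)=\sup_X\Big(b\cdot X-(1-\delta)|X|^p-\frac{a(X)\cdot Z}{p-1}\Big),\qquad L=L_0.
\]
By Young's inequality,
\begin{equation}\label{Lbound}
0\le L_\delta(b,Z)\le C\big(|b|^{p'}+|Z|^p\big).
\end{equation}
The maximizers are bounded uniformly in $\delta$, so $L_\delta\to L$ as $\delta\to0$. The next lemma is a logarithmic estimate in the spirit of \cite{Mos}, with a moving weight and exact constants.

\begin{lemma}\label{loglem}
Let $Q=M\times[0,T]$. Let $P\ge0$ be a Lipschitz function on $Q$ with compact support, such that $\int_MP(t)=1$ and $\partial_tP+\Div(Pb)=0$ for a bounded vector field $b$. Set $Z=\nabla\log P$ on $\{P>0\}$, and assume that $\int_QP|Z|^p<\infty$. If $u$ is a solution with $u_0\ge1$ on $\supp P(0)$, then
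\[
\|u(T)\|_{L^\infty(\supp P(T))}\ge\exp\Big(-(p-1)\int_QP\,L(b,Z)\Big).
\]
\end{lemma}

\begin{proof}
Let $0<\delta\le\min(\frac12,\frac1{p-1})$ and $\gamma=(1-\delta)(p-1)$. Apply Lemma \ref{chain} with $g(s)=-(s+\eps)^{-\gamma}$ and $\eta=P$, where $0<\eps<1$. With $X_\eps=-\nabla v/(v+\eps)$, the integrand of the gradient term is
\[
P\,(v+\eps)^{\delta(p-1)}\big(\gamma|X_\eps|^p+a(X_\eps)\cdot Z\big)\ge-CP|Z|^p.
\]
As $\eps\to0$, we have $G(u)\to-u^\delta/\delta$ boundedly. Fatou's lemma gives
\[
-\frac1\delta\Big[\int_Mu^\delta P\Big]_0^T+\int_QPu^\delta\big(\gamma|X|^p+a(X)\cdot Z\big)\le-\frac1\delta\int_Qu^\delta\,\partial_tP.
\]
In particular, $Pu^\delta|X|^p\in L^1(Q)$. Since $|\nabla(v+\eps)^{\delta(p-1)}|\le u^\delta|X|$, the right side equals
\[
-\frac1\delta\lim_{\eps\to0}\int_QP\,b\cdot\nabla(v+\eps)^{\delta(p-1)}=(p-1)\int_QPu^\delta\,b\cdot X.
\]
Therefore
\[
\frac1\delta\Big(1-\|u(T)\|_{L^\infty(\supp P(T))}^\delta\Big)\le(p-1)\|u\|_{L^\infty(Q)}^\delta\int_QP\,L_\delta(b,Z).
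\]
Now let $\delta\to0$ and use \eqref{Lbound}.
\end{proof}

We also need an expansion of $L$. Let $\mathbf e$ be a unit vector, $b=(p+w)\mathbf e$ and $Z=Z_1\mathbf e+Z_\perp$ with $Z_\perp\perp\mathbf e$. Put $\Gamma=|w|+|Z|$ and fix an integer $k\ge\max(3,p,p')$. Then
\begin{equation}\label{Lexp}
L(b,Z)\le p-1+w-\frac{Z_1}{p-1}+\frac{(w-Z_1)^2}{2\alpha}+C\big(|Z_\perp|^2+\Gamma^3+\Gamma^k\big).
\end{equation}
Indeed, for $\Gamma=0$ the supremum is attained only at $X=\mathbf e$, and this maximum is non-degenerate. For small $\Gamma$, the implicit function theorem shows that the maximizer is $\mathbf e+y$ with $|y|\le C\Gamma$. By Taylor's formula the maximum equals
\[
p-1+w-\frac{Z_1}{p-1}+(w-Z_1)y_1-\frac\alpha2y_1^2-\frac{Z_\perp\cdot y_\perp}{p-1}-\frac p2|y_\perp|^2+O(\Gamma^3),
\]
which gives \eqref{Lexp}. For $\Gamma\ge c$, inequality \eqref{Lexp} follows from \eqref{Lbound}.

\subsection{Models with a spherical cap}

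As in the linear case \cite{Mol}, the extremal behaviour comes from the focusing of geodesics at an antipodal point. An open hemisphere is enough for this, and it fits into a non-compact manifold.

\begin{proof}[Proof of Theorem \ref{main3}]
\emph{Step 1: the manifold.} Equip $\mathbb R^n$ with the model metric $d\varrho^2+\Psi(\varrho)^2d\theta^2$. Here $\Psi$ is smooth and positive on $(0,\infty)$, $\Psi=\sin$ on $[0,\pi/2]$, $\Psi\ge\sin$ on $[0,\pi]$, and $\Psi(\varrho)=\varrho$ for $\varrho\ge\pi$. The cap $\Omega=\{\varrho<\pi/2\}$ is an open hemisphere. The map $(\varrho,\theta)\mapsto(\min(\varrho,\pi),\theta)$ onto the unit sphere is $1$-Lipschitz, and a hemisphere is convex. Hence the distance in $M$ between points of $\Omega$ is their spherical distance.

Let $T$ be large and define $R$ by $\pi R=p(T+2)$. We prove \eqref{lower} at the time $T/R^p$, which takes all small positive values. Since \eqref{lower} is invariant under rescaling, we multiply lengths by $R$ and work at the time $T$. In polar coordinates centred at a point of $\partial\Omega$, the cap is $(0,\pi R)\times\mathbb S^{n-1}_+$ with the metric
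\[
dr^2+\psi(r)^2d\omega^2,\qquad\psi(r)=R\sin(r/R),
\]
where $\mathbb S_+^{n-1}$ is an open half-sphere. Let $\mathbf e=\partial_r$. All constants below are independent of $T$.

\emph{Step 2: the moving weight.} Fix $0\le\chi_0\in C_0^\infty(\mathbb S_+^{n-1})$ such that $\chi=\chi_0^k$ has integral $1$. Then $\int\chi|\nabla\log\chi|^k\,d\omega<\infty$. For $t\in[0,T]$ and $\xi\in\mathbb R$, set
\[
s=1+\min(t,T-t),\qquad\sigma=\sqrt{2s},\qquad r(\xi,t)=p(t+1)+\frac{\sigma^2}4\arctan\frac{4\xi}\sigma.
\]
The distance from $r(\xi,t)$ to $\{0,\pi R\}$ is at least $(p-\pi/4)s$, so $\psi(r)\ge c\sigma^2$.

Let $\xi$ be a standard Gaussian variable, and let $\omega$ be independent of $\xi$ with density $\chi$. Write $\mathbb E$ for the expectation. The point $(r(\xi,t),\omega)$ has the density
\[
P=\frac{e^{-\xi^2/2}}{\sqrt{2\pi}}\cdot\frac{1+16\xi^2/\sigma^2}\sigma\cdot\frac{\chi(\omega)}{\psi(r)^{n-1}}
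\]
with respect to $\mu$. Extended by zero, $P$ is continuous, has compact support in $\Omega\times[0,T]$, and is smooth for $t\le T/2$ and for $t\ge T/2$. By construction $\partial_tP+\Div(Pb)=0$, where $b=\partial_tr\,\mathbf e=(p+w)\mathbf e$ is bounded. Differentiating and using $|\sigma'|=1/\sigma$, we find for $w$ and $Z=\nabla\log P$ that
\begin{align*}
w&=\sigma'\Big(\frac\sigma2\arctan\frac{4\xi}\sigma-\frac\xi{1+16\xi^2/\sigma^2}\Big)=\sigma'\xi+O(|\xi|^3\sigma^{-3}),\\
Z_1&=-\frac\xi\sigma+\frac{32\xi-16\xi^3}{\sigma^3}-(n-1)\frac{\psi'(r)}{\psi(r)},\qquad|Z_\perp|\le\frac C{\sigma^2}|\nabla_\omega\log\chi|.
\end{align*}
Thus $\mathbb E(|Z_\perp|^2+\Gamma^3+\Gamma^k)\le C\sigma^{-3}$. The function $w$ and the first two terms of $Z_1$ are odd in $\xi$. Hence \eqref{Lexp} gives
\[
\int_MP\,L(b,Z)\le p-1+\frac{n-1}{p-1}\,\mathbb E\frac{\psi'(r)}{\psi(r)}+\frac{(\sigma'+1/\sigma)^2}{2\alpha}+\frac C{\sigma^3}.
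\]
We integrate this over $[0,T]$. The second term on the right contributes zero, because $r(-\xi,T-t)=\pi R-r(\xi,t)$ and $\psi'/\psi$ changes sign under $r\mapsto\pi R-r$. The third term equals $1/(\alpha s)$ for $t<T/2$ and vanishes for $t>T/2$. The last term has a bounded integral. Therefore
\begin{equation}\label{action}
(p-1)\int_0^T\!\!\int_MP\,L(b,Z)\le(p-1)^2T+\frac1p\log T+C.
\end{equation}

\emph{Step 3: the solution.} By \cite[Theorem 1.1]{SurEx}, on a complete manifold every non-negative $u_0\in L^1\cap L^\infty$ is the initial function of a bounded non-negative solution of \eqref{eq}. Take $u_0=1_A$ with $A=\supp P(0)$, and let $A'=\supp P(T)$. Lemma \ref{loglem} and \eqref{action} give
\begin{equation}\label{lowT}
\|u(T)\|_{L^\infty(A')}\ge c\,T^{-1/p}e^{-(p-1)^2T}.
\end{equation}
Cover $A'$ by finitely many balls $B(x,\ell)$ with $x\in A'$ and $\ell=\ell(x,T)$. Then \eqref{lowT} holds with one of these balls in place of $A'$.

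The sets $A$ and $A'$ lie within bounded distance of two antipodal points, so $d(x,A)=pT+O(1)$. It follows that $D=p^{p'}T+O(1)$ and $\zeta D=(p-1)^2T+O(1)$. Since $\|u_0\|_{L^1(M)}\simeq1$, the right side of \eqref{lowT} is comparable to
\[
\|u_0\|_{L^1(M)}\,T^{-n/p}(1+D)^{(n-1)/p}e^{-\zeta D}.
\]
This proves \eqref{lower}. In the original metric, $d(x,A)\to\pi$ as $T\to\infty$.
\end{proof}

\begin{remark}\label{remcurv}
For fixed $T$, the support of $P$ lies, in the original metric, in a cap $\{\varrho<\varrho_0\}$ with $\pi/4\le\varrho_0<\pi/2$. Redefine $\Psi$ by $\Psi(0)=0$, $\Psi'(0)=1$ and $\Psi''=-\eta\sin$, where $0\le\eta\le1$ is smooth, equals $1$ on $[0,\varrho_0]$ and vanishes on $[\pi/2,\infty)$. Then $\Psi''\le0$ and $0<\Psi'\le1$, so the model is complete, non-compact and has non-negative sectional curvature. We still have $\Psi\ge\sin$ on $[0,\pi]$, so the proof above gives \eqref{lower} with the same $c$. Moreover, $V(y,r)\simeq r^n$ for $y$ in the cap and $r\le1$, uniformly in $T$. Hence \eqref{new}, with $C=C(p,n)$, is optimal also in the class of such manifolds.
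\end{remark}

\subsection{An auxiliary lemma}

The function $\varphi(s)=1+(p-1)s^p-ps^{p-1}$ satisfies $\varphi(1)=0$ and $\varphi'(s)=\alpha s^{p-2}(s-1)$. Hence $\varphi>0$ on $[0,\infty)\setminus\{1\}$.

\begin{lemma}\label{algebra}
Fix a vector $\mathbf e$ with $|\mathbf e|\le1$ in a Euclidean space. For a vector $X$ set
\begin{align*}
E&=E(X)=\alpha\big(1+(p-1)|X|^p-p\,a(X)\cdot\mathbf e\big),\\
Y&=\sgn(|X|-1)\sqrt{2\alpha\varphi(|X|)}.
\end{align*}
Then, with constants depending only on $p$:
\begin{enumerate}
\item[(i)] $Y^2\le2E$;
\item[(ii)] $p(a(X)\cdot\mathbf e-1)=Y+O(E)$, \ $\alpha(X-\mathbf e)\cdot\mathbf e=Y+O(E)$, \ $|\mathbf e|^2=1+O(E)$, and $|a(X)-\mathbf e|\le C(\sqrt E+E)$;
\item[(iii)] $|a(X)-\mathbf e|\,|X'-\mathbf e|\le C(E(X)+E(X'))$ for all $X,X'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=|X|$. Then $E=\alpha\varphi(s)+\alpha p(s^{p-1}-a(X)\cdot\mathbf e)$, and both terms are non-negative. This proves (i).

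If $|s-1|>\frac12$, then $E\ge c(1+s^p)$, and (ii) is clear. Let $|s-1|\le\frac12$ and $\omega=X/s$. Then
\[
E\simeq(s-1)^2+(1-\omega\cdot\mathbf e),\qquad2(1-\omega\cdot\mathbf e)=|\omega-\mathbf e|^2+(1-|\mathbf e|^2).
\]
Hence $1-|\mathbf e|^2\le CE$ and
\begin{equation}\label{near}
|X-\mathbf e|^2+|a(X)-\mathbf e|^2\le CE.
\end{equation}
By Taylor's formula at $s=1$, each of the quantities $Y$, $p(a(X)\cdot\mathbf e-1)$ and $\alpha(X-\mathbf e)\cdot\mathbf e$ equals $\alpha(s-1)+O(E)$. This proves (ii).

If both $|X|$ and $|X'|$ lie in $[\frac12,\frac32]$, then (iii) follows from \eqref{near}. Otherwise $E(X)+E(X')\ge c(1+|X|^p+|X'|^p)$. The left side of (iii) is at most $(1+|X|^{p-1})(1+|X'|)$, so Young's inequality finishes the proof.
\end{proof}

\end{document}
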